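\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{A Carter theorem for $\omega$-stable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Cherlin conjectured in \cite{Ch79} that an infinite simple $\omega$-stable
group is an algebraic group over an algebraically closed field. Most work on
this conjecture assumes that the Morley rank is finite, and there Carter
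subgroups have become the standard substitute for Cartan subgroups. They are
named for Carter's theorem that a finite solvable group has exactly one
conjugacy class of self-normalizing nilpotent subgroups \cite{Ca61}.

Our concern is with groups of arbitrary rank. Following Fr\'econ, we call a
subgroup a {\it Carter subgroup} if it is locally nilpotent and
self-normalizing; it need not be definable. Wagner \cite{Wa94} proved a
version of Carter's theorem for the Frattini-free component of a solvable
small stable group. This covers connected groups of finite Morley rank, but
in infinite rank that component may be much smaller than the connected
component. Fr\'econ \cite{Fr04} proved existence and conjugacy in every
solvable group of finite Morley rank. Without solvability, Fr\'econ and
Jaligot \cite{FJ05} showed that every group of finite Morley rank has a
definable nilpotent subgroup of finite index in its normalizer.

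Hall's conjugacy theorem was extended to all solvable $\omega$-stable groups
in \cite{ACCN98}. To our knowledge, the corresponding problem for Carter's
theorem has remained open. The tools of the finite rank theory are not
available for it. Connected solvable $\omega$-stable groups can have
arbitrarily large Fitting height \cite{MR18}, an irreducible action need not
produce a definable field, and ascending central series need not terminate.

We prove that every solvable $\omega$-stable group, and indeed every solvable
small stable group, has exactly one conjugacy class of Carter subgroups
(Theorem~\ref{main}). No connectedness or saturation is assumed. We also
determine the rank at which local nilpotence becomes unavoidable. The
conclusion of Fr\'econ and Jaligot holds in every superstable group of Lascar
rank at most $\omega$ (Theorem~\ref{lowrank}). It fails in a connected
metabelian group of Morley rank $\omega+1$, which is locally nilpotent but not
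nilpotent-by-finite (Theorem~\ref{example}).

We begin in \S\ref{secHyp} with a vanishing theorem for the cohomology of
definable modules, and deduce the main theorem in \S\ref{secCarter}. The two
results on nilpotent subgroups occupy \S\ref{secNil}, and \S\ref{secApp}
collects consequences. The rank of the counterexample is computed in an
appendix.

\section{Hypercenters}\label{secHyp}

Throughout, ``definable'' means definable with parameters, possibly in an
imaginary sort. A structure is {\it small} if it has countably many $n$-types
over each finite set, for every $n$. A {\it small stable group} is a group
definable in a small stable structure. This class contains the
$\omega$-stable groups and is closed under definable sections.

In \S\ref{secChain} we record what we need from smallness and stability. In
\S\ref{secCoh} we show that the cohomology of a definable module over a
finitely generated nilpotent group is carried by its hypercenter.

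\subsection{Chain conditions}\label{secChain}

Smallness is used only through the following form of Fitting's lemma. We
include its short proof.

\begin{fact}[cf.\ Proposition 1.7 of \cite{Mi}]\label{fitting}
Let $f$ be a definable endomorphism of an abelian group $V$ definable in a
small structure. Then $V=\ker f^n+fV$ for some $n$.
\end{fact}

\begin{proof}
Otherwise, by compactness, an elementary extension has an element $a\in V$
outside all of these subgroups. Then $f^ia\notin f^{i+1}V$ for every $i$.
For $\epsilon\in\{0,1\}^\omega$, the conditions
\[ y-\sum_{i<n}\epsilon_if^ia\in f^nV \qquad (n<\omega) \]
form a consistent partial type, and distinct $\epsilon$ give incompatible
types. So there are uncountably many types over a finite set.
\end{proof}

\begin{fact}[Baldwin--Saxl; see Chapter 1 of \cite{Po}]\label{BS}
In a stable group, any intersection of uniformly definable subgroups equals a
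finite subintersection. In particular, the centralizer of any set is the
centralizer of a finite subset, and every subgroup of a stable group has the
minimal condition on centralizers.
\end{fact}

\begin{fact}[\cite{Bl98}]\label{bludov}
A locally nilpotent group with the minimal condition on centralizers is
hypercentral. Hence a locally nilpotent subgroup of a stable group has no
proper self-normalizing subgroup.
\end{fact}

\subsection{Cohomology}\label{secCoh}

Let $\Delta$ be a group, let $I$ be the augmentation ideal of
$\mathbb{Z}\Delta$, and let $M$ be a $\Delta$-module. We set
\[ Z_k(M)=\{m\in M: I^km=0\}, \qquad Z_\omega(M)=\bigcup_k Z_k(M), \]
and write $Z_k(M;\Delta)$ when the group needs to be specified. We call $M$
{\it acyclic} if $H^i(\Delta,M)=0$ for all $i\geq0$, and {\it regular} if
$M/Z_\omega(M)$ is acyclic.

An extension of acyclic modules is acyclic. If $\Delta$ is finitely generated
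nilpotent, then $\mathbb{Z}\Delta$ is Noetherian. Its cohomology therefore
commutes with direct limits \cite[VIII.4]{Br}, and a directed union of acyclic
modules is acyclic.

\begin{lemma}\label{bijective}
Let $\Delta$ be nilpotent. If $z-1$ acts bijectively on $M$ for some
$z\in\Delta$, then $M$ is acyclic.
\end{lemma}

\begin{proof}
Each cohomology group of $\langle z\rangle$ is a section of the kernel or of
the cokernel of $z-1$, so $M$ is acyclic for $\langle z\rangle$. By the
Hochschild--Serre spectral sequence, a module which is acyclic for a normal
subgroup is acyclic for the whole group. As $\langle z\rangle$ is subnormal
in $\Delta$, we are done.
\end{proof}

\begin{lemma}\label{extension}
Let $\Delta$ be finitely generated nilpotent, and let $M'\leq M$ be
$\Delta$-modules. If $M'$ and $M''=M/M'$ are regular, then so is $M$.
\end{lemma}

\begin{proof}
If $I^km\leq Z_\omega(M')$, then the finitely generated module $I^km$ is
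killed by a power of $I$, so $m\in Z_\omega(M)$. Thus
$Z_\omega(M/Z_\omega(M'))=Z_\omega(M)/Z_\omega(M')$. Factoring out
$Z_\omega(M')$, we may assume that $M'$ is acyclic. Then
$Z_\omega(M)\cap M'=0$.

Suppose that $Z_k(M)$ maps onto $Z_k(M'')$, as it does for $k=0$. Then
\[ 0\to M'\to M/Z_k(M)\to M''/Z_k(M'')\to0 \]
is exact. Since $H^1(\Delta,M')=0$, fixed points lift, and $Z_{k+1}(M)$ maps
onto $Z_{k+1}(M'')$. So the displayed sequence is exact for all finite $k$,
and hence for $k=\omega$. In that case its outer terms are acyclic.
\end{proof}

The next result is modelled on Robinson's vanishing theorems for modules with
a chain condition on submodules \cite{Ro76}. Our modules need not satisfy
either chain condition, and $Z_\omega(V)$ need not be definable.

\begin{proposition}\label{vanishing}
Let $V$ be an abelian group definable in a small structure, and let a finitely
generated nilpotent group $\Delta$ act on $V$ by definable automorphisms.
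Then $V/Z_\omega(V)$ is acyclic.
\end{proposition}

\begin{proof}
Fix a central series $1=\Delta_0\leq\cdots\leq\Delta_r=\Delta$ with cyclic
factors. We show by downward induction on $j$ that every such module
centralized by $\Delta_j$ is regular. This is clear for $j=r$.

Let $\Delta_j$ centralize $V$, with $j<r$, and let $z$ generate $\Delta_{j+1}$
modulo $\Delta_j$. Then $f=z-1$ commutes with the action of $\Delta$ on $V$,
so the groups $V_k=\ker f^k$ are definable submodules. Each $V_{k+1}/V_k$ is
centralized by $\Delta_{j+1}$. By induction and Lemma~\ref{extension}, each
$V_k$ is regular.

Put $W=\bigcup_kV_k$. We have $Z_\omega(V)\leq W$ and
$Z_\omega(V)\cap V_k=Z_\omega(V_k)$. So $W/Z_\omega(V)$ is a directed union of
the acyclic modules $V_k/Z_\omega(V_k)$, and is acyclic. On $V/W$ the map $f$
is injective by construction, and surjective by Fact~\ref{fitting}. By
Lemma~\ref{bijective}, $V/W$ is acyclic as well.
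\end{proof}

To pass to groups which are not finitely generated, we need to know that
$Z_\omega$ stabilizes as soon as $Z_1$ does.

\begin{lemma}\label{stabilize}
Let $\Delta$ be nilpotent, let $N\leq\Delta$, and let $M$ be a $\Delta$-module
with $C_M(N)=C_M(\Delta)$. Then $Z_\omega(M;N)=Z_\omega(M;\Delta)$.
\end{lemma}

\begin{proof}
All groups between $N$ and $\Delta$ have the same fixed points, and $N$ is
subnormal. So we may assume that $N$ is normal. The groups $Z_k=Z_k(M;N)$ are
then $\Delta$-submodules. For $k\geq1$, the map $m\mapsto(x\mapsto(x-1)m)$
induces an embedding of $\Delta$-modules
\[ Z_{k+1}/Z_k\hookrightarrow\Hom(N/N',Z_k/Z_{k-1}). \]
Now $\Delta$ acts nilpotently on $N/N'$ and trivially on $Z_1$. If it acts
nilpotently on $A$ and on $B$, then it does so on $\Hom(A,B)$, by left
exactness in each variable. By induction, $\Delta$ acts nilpotently on every
$Z_k$. Hence $Z_\omega(M;N)\leq Z_\omega(M;\Delta)$, and the other inclusion
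is trivial.
\end{proof}

\section{Carter Subgroups}\label{secCarter}

Carter subgroups need not be definable, so our induction has to allow
arbitrary subgroups above a definable normal subgroup. We treat the abelian
step first.

\begin{proposition}\label{abelian}
Let $G$ be a small stable group and $V$ a definable abelian normal subgroup.
Let $V\leq H\leq G$, with $H/V$ locally nilpotent. Then $H$ has a Carter
subgroup $Q$ with $QV=H$, and any two such are conjugate under $V$.
\end{proposition}

\begin{proof}
By Fact~\ref{BS}, there is a group $L_0$ with $V\leq L_0\leq H$ such that
$L_0/V$ is finitely generated and $C_V(L_0)=C_V(H)$. Let $\mathcal{L}$ be the
directed family of groups $L$ with $L_0\leq L\leq H$ and $L/V$ finitely
generated. By Lemma~\ref{stabilize}, the group
\[ Z:=Z_\omega(V;L/V) \]
does not depend on $L\in\mathcal{L}$. So $Z$ is normal in $H$. We use bars
for images modulo $Z$.

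Let $L\in\mathcal{L}$. By Proposition~\ref{vanishing}, $H^i(L/V,\bar V)=0$ for
$i=0,1,2$. Thus $\bar V$ has complements in $\bar L$, and they are conjugate
under $\bar V$. An element of $\bar V$ which normalizes a complement
centralizes it, and so is trivial. Hence $\bar V$ acts simply transitively on
the complements in $\bar L$. Intersection with $\bar L_0$ is
$\bar V$-equivariant, so it is a bijection from the complements in $\bar L$ to
those in $\bar L_0$.

Fix a complement $C_0$ in $\bar L_0$, and let $C_L$ be the unique complement in
$\bar L$ which contains it. By uniqueness, the $C_L$ form a directed family.
Their union $C$ is a complement to $\bar V$ in $\bar H$. Let $Q$ be the
preimage of $C$ in $H$. Each $Q\cap L$ has $Z$ in its hypercenter and is
nilpotent modulo $Z$, so it is hypercentral. Hence $Q$ is locally nilpotent.
Also
\[ N_{\bar H}(C)=C\,N_{\bar V}(C)=C\,C_{\bar V}(H)=C. \]
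So $Q$ is a Carter subgroup of $H$ with $QV=H$.

Let $P$ be another. Choose finitely many elements of $P$ which generate $L_0$
modulo $V$. Together with any $v\in P\cap V$ they generate a nilpotent group,
so $P\cap V\leq Z$. Thus $\bar P$ is a complement to $\bar V$ in $\bar H$.
After conjugating by an element of $V$, we may assume that
$\bar P\cap\bar L_0=C_0$. Then $\bar P\cap\bar L=C_L$ for all
$L\in\mathcal{L}$, so $P\leq Q$. Since $P$ is self-normalizing,
Fact~\ref{bludov} gives $P=Q$.
\end{proof}

We can now prove Carter's theorem, in a relative form.

\begin{theorem}\label{main}
Let $G$ be a small stable group and $R$ a definable solvable normal subgroup.
Let $H$ be any subgroup of $G$ which contains $R$, with $H/R$ locally
nilpotent. Then
\begin{enumerate}
\item $H$ has a Carter subgroup;
\item every Carter subgroup $Q$ of $H$ satisfies $QR=H$;
\item any two Carter subgroups of $H$ are conjugate under $R$.
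\end{enumerate}
In particular, every solvable small stable group, and so every solvable
$\omega$-stable group, has exactly one conjugacy class of Carter subgroups.
\end{theorem}

\begin{proof}
We argue by induction on the derived length of $R$. If $R=1$, then $H$ is its
own unique Carter subgroup by Fact~\ref{bludov}. Otherwise let $A$ be the last
nontrivial term of the derived series of $R$, and let $V$ be the center of
$C_R(A)$. This is an abelian normal subgroup of $G$ containing $A$, and it is
definable by Fact~\ref{BS}. So the induction hypothesis applies to $G/V$,
$R/V$ and $H/V$.

Let $H_1/V$ be a Carter subgroup of $H/V$. By Proposition~\ref{abelian}, $H_1$
has a Carter subgroup $Q$ with $QV=H_1$. Then $N_H(Q)\leq N_H(H_1)=H_1$, so
$Q$ is a Carter subgroup of $H$. This proves (1).

Now let $Q$ be any Carter subgroup of $H$, and let $x\in N_H(QV)$. Both $Q$
and $Q^x$ are Carter subgroups of $QV$ supplementing $V$. By
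Proposition~\ref{abelian} they are conjugate under $V$, so
$x\in N_H(Q)V=QV$. Thus $QV/V$ is a Carter subgroup of $H/V$, and (2) follows
by induction.

Given two Carter subgroups $Q_1$ and $Q_2$ of $H$, we may likewise conjugate by
an element of $R$ to arrange that $Q_1V=Q_2V$. Proposition~\ref{abelian} then
gives (3).
\end{proof}

\begin{remark}
The proof uses only Fact~\ref{fitting} and the chain condition on
centralizers, in definable sections of $G$. Both follow from the descending
chain condition on definable subgroups. So the theorem also holds for groups
definable in o-minimal structures.
\end{remark}

\section{Nilpotence}\label{secNil}

We now drop solvability, and ask when there is a {\it nilpotent} subgroup of
finite index in its normalizer. In \S\ref{secLow} we find one whenever the
Lascar rank is at most $\omega$. In \S\ref{secEx} we show that this bound
cannot be raised.

\subsection{Low rank}\label{secLow}

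Here we work in a sufficiently saturated superstable structure, which need not
be small. We write $\U$ for Lascar rank. A {\it connected} group means a
connected type-definable group, and $H^\circ$ is the connected component of
$H$. Finite Lascar rank is additive, and a proper type-definable subgroup of a
connected group has smaller rank.

\begin{fact}[\cite{BL86}; see also \cite{Po,Wa97}]\label{BL}
\leavevmode
\begin{enumerate}
\item A definable group of rank at least $\omega^\alpha$ has a definable
abelian subgroup of rank at least $\omega^\alpha$.
\item In a connected group of finite rank, the terms of the lower central
series are type-definable and connected.
\item A connected subgroup $W$ of a definable group is the connected component
of a definable subgroup.
\end{enumerate}
\end{fact}

We call a subgroup as in (3) an {\it envelope} of $W$. By compactness, it may
be chosen nilpotent if $W$ is nilpotent. By Fact~\ref{BS}, we may intersect
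its conjugates to make it invariant under any given group normalizing $W$.

\begin{fact}[Zilber's field theorem in finite Lascar rank; \cite{Be86,Wa97}]
\label{field}
Let $B$ and $V$ be nontrivial connected abelian groups of finite rank. Suppose
that $B$ acts definably and faithfully on $V$, with no proper nontrivial
connected invariant subgroup. Then $C_V(B)$ is finite, and there is a
definable field $K$ such that, definably, $V/C_V(B)\cong K_+$ and
$B\hookrightarrow K^*$. The group $K^*$ is connected. In characteristic zero,
$K_+$ has no proper nontrivial connected subgroup.
\end{fact}

Call an infinite definable group $X$ of finite rank {\it minimal} if its
infinite definable subgroups have finite index. Then $X^\circ$ is abelian by
Fact~\ref{BL}(1), and it is divisible or has prime exponent.

\begin{definition}
The {\it degree} of a minimal group $X$ is
\[ \begin{cases}
0 & \text{if $X^\circ$ is divisible and has nontrivial torsion,}\\
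\U(X) & \text{if $X^\circ$ is torsion-free,}\\
\infty & \text{if $X^\circ$ has prime exponent.}
\end{cases} \]
\end{definition}

The middle case is the reduced rank of Burdges \cite{Bu04}, and the ordering of
the three cases is the one used in \cite{FJ05}. Those papers work with
subgroups generated by indecomposable groups. We count composition factors
instead, so that nothing has to be lifted from a quotient.

Minimality and degree are unaffected by finite normal subgroups and by
definable subgroups of finite index. A definable solvable group $H$ of finite
rank has a subnormal series of definable subgroups whose factors are finite or
minimal. Let $m_s(H)$ be the number of minimal factors of degree $s$, and put
\[ m(H)=(m_0(H),m_1(H),\ldots,m_\infty(H)). \]
By the Schreier refinement theorem, whose isomorphisms are definable, this does
not depend on the series. Thus $m(H)=m(N)+m(H/N)$ for a definable normal
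subgroup $N$, and commensurable groups have the same vector.

\begin{theorem}\label{lowrank}
Every superstable group $G$ of Lascar rank at most $\omega$ has a definable
nilpotent subgroup of finite index in its normalizer.
\end{theorem}

\begin{proof}
The conclusion descends from an elementary extension, so we may assume
saturation. If $\U(G)=\omega$, then $G$ has a definable abelian subgroup $A$ of
rank $\omega$. The Lascar inequality $\U(A)+\U(G/A)\leq\U(G)$ shows that $A$
has finite index. So we assume that $\U(G)$ is finite.

Only finitely many vectors $m(H)$ occur for subgroups of $G$. Choose a
definable nilpotent subgroup $Q$ with $m(Q)$ lexicographically maximal, and
suppose that $N_G(Q)/Q$ is infinite. By Fact~\ref{BL}(1), this quotient has a
minimal abelian subgroup $H/Q$, say of degree $s$. Among the definable
subgroups $L\leq H$ such that
\[ m_i(L)=m_i(H)\quad\text{for all } i\leq s, \tag{$\star$} \]
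choose one of least rank. Then $m(L)>m(Q)$, so $L^\circ$ is not nilpotent. We
will find a group of smaller rank satisfying $(\star)$.

Put $P=(L\cap Q)^\circ$. By Fact~\ref{BL}(2), $(L^\circ)'\leq P$. Hall's
criterion \cite{Ha58} says that a group is nilpotent if it has a nilpotent
normal subgroup $P$ and is nilpotent modulo $P'$. So $L^\circ/P'$ is not
nilpotent. Consider the definable $L^\circ$-invariant groups $N$ with
$P'\leq N\leq L\cap Q$ for which $L^\circ N/N$ is not nilpotent. By
Fact~\ref{BL}(2), an invariant envelope of $P'$ in $L\cap Q$ is one of them.
Choose such an $N$ of largest rank, and replace $L$ by its subgroup $N_L(N)$ of
finite index. Set
\[ \bar L=L/N,\qquad \hat V=(L\cap Q)/N,\qquad V=\hat V^\circ=PN/N. \]
Both $V$ and $\bar L^\circ/V$ are abelian.

The lower central series of $\bar L^\circ$ stabilizes at a nontrivial connected
group $W\leq V$. Let $Y\leq V$ be nontrivial, connected and
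$\bar L^\circ$-invariant. By the choice of $N$, the group $\bar L^\circ$ is
nilpotent modulo an invariant envelope of $Y$ in $\hat V$. Hence $W\leq Y$.

Choose $x\in\bar L^\circ$ not centralizing $W$. The endomorphism
$f(v)=[v,x]$ of $V$ commutes with the action of $\bar L^\circ$. So
$(\ker f)^\circ$ is invariant, and as it does not contain $W$, it is trivial.
Thus $f$ has finite kernel, and $f(V)=V$. It follows that $V=W$. So $V$ has no
proper nontrivial connected $\bar L^\circ$-invariant subgroup.

Let $E=C_{\bar L}(x)$. The $\bar L^\circ$-class of $x$ lies in $xV$, so
$\U(E)\geq\U(\bar L)-\U(V)$. Also $E\cap\hat V$ is finite, since its connected
component lies in $\ker f$. So $E\to\bar L/\hat V$ has finite kernel and image
of finite index. The preimage $L_1$ of $E$ in $L$ therefore has smaller rank
than $L$, and
\[ m(L_1)=m(L)-m(\hat V). \]
It remains to show that all minimal factors of $\hat V$ have degree greater
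than $s$. We use the comparison of ranks from \cite[Theorem 2.16]{Bu04}.

Since $P$ centralizes $V$, the definable group $C_L(V)\cap Q$ has finite index
in $L\cap Q$. So $L/(C_L(V)\cap Q)$ maps into $H/Q$ with finite kernel, and its
infinite quotient $L/C_L(V)$ is minimal of degree $s$. Apply Fact~\ref{field}
to $B=(L/C_L(V))^\circ$ and $V$, obtaining a field $K$. An infinite subgroup
of $K^*$ has unbounded exponent, so $s\neq\infty$. If $K$ has positive
characteristic, all minimal factors of $\hat V$ have degree $\infty$. If $K$
has characteristic zero, $\hat V$ is minimal of degree $\U(K)>0$. In this case
either $s=0$, or $B$ is torsion-free. A torsion-free $B$ omits $-1$, so
$s=\U(B)<\U(K^*)=\U(K)$.

Hence $L_1$ satisfies $(\star)$, contrary to the choice of $L$.
\end{proof}

\subsection{Rank $\omega+1$}\label{secEx}

Let $K$ be an algebraically closed field of characteristic zero. We let
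$a\in K$ act on the additive group of $K[x]$ by the translation
$p(x)\mapsto p(x+a)$.

\begin{theorem}\label{example}
The group $G=K[x]\rtimes K_+$ is $\omega$-stable, of Morley rank and Lascar rank
$\omega+1$. It is connected, metabelian, torsion-free and locally nilpotent.
Every nilpotent subgroup of $G$ has infinite index in its normalizer. In
particular, $G$ is not nilpotent-by-finite.
\end{theorem}

\begin{proof}
Put $V=K[x]$, and let $V_n$ be the space of polynomials of degree less than
$n$. Both $V$ and $K_+$ are divisible and torsion-free. So $G$ is torsion-free
and has no proper subgroup of finite index. Since $[V_{n+1},G]\leq V_n$, the
groups $V_n\rtimes K_+$ are nilpotent, and $G$ is their union.

Let $Q\leq G$ be nilpotent. For $a\neq0$, the map $p(x)\mapsto p(x+a)-p(x)$ is
surjective on $V$. So if $V\leq Q$, then $Q=V$, which is normal of infinite
index. Otherwise, take $n$ least with $V_n\not\leq Q$. Then
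$[V_n,Q]\leq V_{n-1}\leq Q$, so $V_n$ normalizes $Q$. The group
$V_n/(V_n\cap Q)$ is nontrivial and divisible, hence infinite.

By Proposition~\ref{rank} below, $G$ is $\omega$-stable of Morley rank at most
$\omega+1$. By Theorem~\ref{lowrank}, its Lascar rank exceeds $\omega$. So both
ranks equal $\omega+1$.
\end{proof}

By Fact~\ref{bludov}, this group is its own unique Carter subgroup. So
``locally nilpotent'' cannot be replaced by ``nilpotent-by-finite'' in the
definition used for Theorem~\ref{main}, even for connected groups.

\section{Applications}\label{secApp}

We first record the formal properties which make Carter subgroups useful. Let
$Q$ be a Carter subgroup of a solvable small stable group $G$. By
Theorem~\ref{main}(2), $Q$ covers every definable locally nilpotent quotient of
$G$. By conjugacy and the Frattini argument, every definable subgroup
containing $Q$ is self-normalizing.

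For nonsolvable groups, the relative form of the theorem removes solvable normal
subgroups from the problem.

\begin{corollary}\label{reduction}
Let $G$ be a small stable group and $R$ a definable solvable normal subgroup.
\begin{enumerate}
\item Let $H/R$ be a locally nilpotent subgroup of $G/R$, and let $Q$ be a
Carter subgroup of $H$. Then $N_G(H)=R\,N_G(Q)$ and $N_G(Q)/Q\cong N_G(H)/H$.
\item The map $Q\mapsto QR/R$ induces a bijection between the conjugacy classes
of Carter subgroups of $G$ and those of $G/R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $H=QR$, we have $N_G(Q)\leq N_G(H)$. Theorem~\ref{main}(3) gives
$N_G(H)=R\,N_G(Q)$, and $N_G(Q)\cap H=Q$. This proves (1).

A Carter subgroup $Q$ of $G$ is a Carter subgroup of $QR$. So by (1) the map in
(2) is well defined and surjective. It is injective on classes by
Theorem~\ref{main}(3).
\end{proof}

\begin{corollary}\label{almost}
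Let $G$ be an $\omega$-stable group with a definable solvable normal subgroup
$R$ such that $G/R$ has Lascar rank at most $\omega$. Then $G$ has a locally
nilpotent subgroup of finite index in its normalizer.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{lowrank} to $G/R$, and then Corollary~\ref{reduction}(1).
\end{proof}

We do not know whether the hypothesis on $G/R$ can be removed here. Our
arguments do not treat simple $\omega$-stable groups of infinite rank.

We also obtain a splitting theorem. Unlike \cite[Corollary 5.5.4]{Wa97}, it
does not require a single element which acts without fixed points.

\begin{corollary}
Let $G$ be a small stable group and $V$ a definable abelian normal subgroup,
with $G/V$ locally nilpotent and $C_V(G)=1$. Then $V$ has a complement in $G$,
and all complements are conjugate.
\end{corollary}

\begin{proof}
In the proof of Proposition~\ref{abelian} we have $Z=1$, so the group $Q$
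constructed there is a complement. Since $C_V(G)=1$, every complement is
self-normalizing, and hence a Carter subgroup.
\end{proof}

Finally, neither hypothesis of Theorem~\ref{main} can be omitted. The infinite
dihedral group is superstable, being definable in $(\mathbb{Z},+)$. Its
subgroups of order two are self-normalizing and fall into two conjugacy classes.

On the other hand, consider the group of locally constant functions from the
Cantor set $X$ to $S_3$. It is interpretable in the countable atomless Boolean
algebra, so it is small. Fix $x_0\in X$. For a locally constant function $s$
from $X\setminus\{x_0\}$ to the involutions of $S_3$, the group
\[ Q_s=\{g : g(x)\in\langle s(x)\rangle \text{ for all } x\neq x_0\} \]
is abelian and self-normalizing. Evaluation at $x_0$ is nontrivial on $Q_s$ when
$s$ is constant. It is trivial on $Q_s$ when $s$ takes two values in every
neighborhood of $x_0$. So these Carter subgroups are not all conjugate.

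\section{Appendix}

Here we bound the rank of the group in Theorem~\ref{example}. Let $T$ be the
theory of the two-sorted structure $(K,K[x])$. Its language consists of the
field structure on $K$, the $K$-vector space structure on $V=K[x]$, the operator
$t=d/dx$, and the translation action $K\times V\to V$. The group
$V\rtimes K_+$ is definable in $T$, with underlying set $V\times K$.

For a field $K$ of characteristic zero, let $R_K$ be the subring of $K[[t]]$
generated by $K$, $t$, and the series $e^{at}$ with $a\in K$. These series are
linearly independent over $K[t]$, so $R_K$ is the group algebra of $K_+$ over
$K[t]$. Let $\nu$ be the order of vanishing, let $F_K$ be the fraction field of
$R_K$, and put $O_K=F_K\cap K[[t]]$. Then $O_K$ is a discrete valuation ring
with uniformizer $t$ and residue field $K$.

In any model $(K,V)$ of $T$, the space $V$ is an $R_K$-module, with $e^{at}$
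acting as translation by $a$.

\begin{lemma}\label{models}
Let $(K,V)$ be a model of $T$. The action of $R_K$ extends uniquely to $O_K$, and
as an $O_K$-module
\[ V\cong F_K/O_K\oplus\bigoplus_{i\in J}F_K \]
for some set $J$.
\end{lemma}

\begin{proof}
On $K[x]$, the action extends to $K[[t]]$ by Taylor's formula. So in that model
$\ker t$ has dimension one, and
\[ \text{every nonzero $r\in R_K$ is surjective, with kernel $\ker t^{\nu(r)}$.}
\tag{$\dagger$} \]
Consider $r=\sum_{i=1}^mp_i(t)e^{a_it}$, with each $p_i$ of degree less than
$d$. This series satisfies a monic linear differential equation of order $md$
with constant coefficients, so $r\neq0$ implies $\nu(r)<md$. Its Taylor
coefficients are polynomials over $\mathbb{Q}$ in the $a_i$ and the coefficients
of the $p_i$. Thus, for fixed $m$ and $d$, the conditions $r=0$ and $\nu(r)=n$
are first order, and so is $(\dagger)$. Hence $(\dagger)$ holds in every model.

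For $r/s\in O_K$ with $r,s\in R_K$, define $(r/s)v=rw$, where $sw=v$. By
$(\dagger)$, this is the unique operator whose composite with $s$ is $r$. These
operators make $V$ an $O_K$-module, which is divisible since $t$ is surjective.
A divisible module over a discrete valuation ring is a direct sum of copies of
$F_K/O_K$ and $F_K$. As $\ker t$ has dimension one, $F_K/O_K$ occurs once.
\end{proof}

\begin{proposition}\label{rank}
The theory $T$ is $\omega$-stable, and $V\times K$ has Morley rank at most
$\omega+1$.
\end{proposition}

\begin{proof}
Let $\cM=(K,V)$ be an $\omega$-saturated model, and let $\cM'=(K',V')$ be an
elementary extension realizing all types over $\cM$. Decompose $V$ as in
Lemma~\ref{models}, and let $v_i$ be the element $1$ of the $i$th copy of $F_K$.
As in the proof of that lemma, linear independence over $R_K$ is expressed by a
family of formulas. So the $v_i$ remain independent over $R_{K'}$, and hence over
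$O_{K'}$. Since $F_K=O_K[1/t]$, we have
\[ O_{K'}\otimes_{O_K}V\cong F_{K'}/O_{K'}\oplus\bigoplus_{i\in J}F_{K'}. \]
Every nonzero element of this module has a nonzero multiple which lies either in
the one-dimensional kernel of $t$ or in the $O_{K'}$-span of the $v_i$. So the
natural map from this module to $V'$ is injective. Let $D$ be its image.

The module $D$ is divisible and contains $\ker t$. So it is a direct summand of
$V'$, and its complements are vector spaces over $F_{K'}$. If $v\in V'\setminus D$,
then $O_{K'}v\cap D=0$. As $D$ is injective, $v$ lies in some complement.

Any $\sigma\in\Aut(K'/K)$ acts coefficientwise on $O_{K'}$, fixing $O_K$ and
sending $e^{at}$ to $e^{\sigma(a)t}$. Combine $\sigma\otimes1$ on $D$ with any
$\sigma$-semilinear bijection between two complements of $D$. Together with
$\sigma$, this gives an automorphism of $\cM'$ fixing $\cM$. We draw three
conclusions about types over $\cM$.
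\begin{enumerate}
\item All elements of $K'\setminus K$ have the same type. So the field sort is
strongly minimal.
\item An element of $D$ is definable over $\cM$ and a finite tuple from $K'$. So
every element of $D\times K'$ has finite Morley rank over $\cM$.
\item All elements of $V'\setminus D$ have the same type, and so do all elements
of $(V'\setminus D)\times(K'\setminus K)$.
\end{enumerate}

Over an $\omega$-saturated model, a definable set of Morley rank greater than
$\beta$ contains at least two complete types of rank at least $\beta$. By (2) and
(3), the sort $V$ has at most one type of rank at least $\omega$, so it has rank
at most $\omega$. A pair $(v,a)$ therefore has rank at most $\omega$ if $v\in D$ or
$a\in K$. By (3), the remaining pairs realize a single type. So $V\times K$ has
rank at most $\omega+1$. Both sorts have ordinal Morley rank and the language is
countable, so $T$ is $\omega$-stable.
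\end{proof}

\begin{remark}
In a model of $T$, let $V_\omega=\bigcup_n\ker t^n$. By $(\dagger)$, the group
$V_\omega\rtimes K_+$ is a Carter subgroup of $V\rtimes K_+$. If the model is
$\omega$-saturated, compactness shows that $V_\omega$ is not definable. So a
connected solvable $\omega$-stable group need not have a definable Carter
subgroup.
\end{remark}

\end{document}
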